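\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[The linear section theorem in genus 8]
{A short proof of the linear section theorem for prime Fano threefolds of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
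\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Kanemitsu and Tanaka showed that, in positive characteristic, every prime Fano
threefold of genus 8 is cut out on Gr(2, 6) by five hyperplanes.
We give a short proof that works in all characteristics.
The Pl\"ucker coordinates are obtained by lifting a $2\times 4$ matrix of linear
forms from a linear section of the threefold, and transversality follows from
the fact that the canonical class is not divisible by two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, smooth Fano threefolds were classified through the work
of Fano, Iskovskikh, Shokurov, Mori and Mukai (see \cite{IP99}).
For those whose Picard group is generated by the canonical class, Mukai
\cite{Muk89} found projective models inside homogeneous varieties.
A complete proof of his theorem in characteristic zero is due to
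Bayer--Kuznetsov--Macr\`i \cite{BKM26a}, \cite{BKM26b}.

\begin{dfn}
A smooth projective threefold $X$ over an algebraically closed field is a
{\em prime Fano threefold of genus $g$} if $-K_X$ is ample, $\Pic X=\Z K_X$, and
$(-K_X)^3=2g-2$.
\end{dfn}

Mukai's models are now available in positive characteristic as well
\cite{KT26a}, \cite{Tan26}, \cite{KT26b}.
This paper gives a simpler proof in genus $8$.

\begin{thm}[Theorem \ref{t main}]\label{intro main}
Let $k$ be an algebraically closed field of any characteristic, and embed the
Grassmannian $\Gr(6,2)$ in $\P^{14}_k$ by its Pl\"ucker coordinates.
Every prime Fano threefold of genus $8$ over $k$ is isomorphic, as a scheme, to
$\Gr(6,2)\cap L$ for some linear subspace $L\subset\P^{14}_k$ of dimension $9$.
\end{thm}

\noindent
The theorem is due to Gushel and Mukai in characteristic zero \cite{Gus83},
\cite{Gus92}, \cite{Muk89}, and to Kanemitsu--Tanaka in positive characteristic
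\cite[Theorem 1.2]{KT26a}.

\begin{rem}
We take two facts from the theory of Fano threefolds: $-K_X$ is very ample and
$H^1(X,\MO_X)=0$. The earlier proofs use both of them.
Beyond standard material, we quote only the existence of a $g^1_5$ on a curve of
genus $8$ and B\'ezout's inequality.
These results are stated in Section \ref{s prelim}.
In particular, we use neither Mukai's description of curves of genus $8$ nor any
Brill--Noether generality or Noether--Lefschetz theorem.
\end{rem}

\subsection{Overview of the proof of Theorem \ref{intro main}}

The earlier proofs construct a vector bundle of rank two with six sections on the
threefold $X$, and then study the resulting map to $\Gr(6,2)$.
Two constructions of this bundle are known in positive characteristic.
The one in \cite{KT26a} starts from the two-ray game for the blowup of a point,
and finds a quintic curve of genus one on a K3-like surface over an imperfect
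extension of $k$.
The one in \cite{Tan26}, which also covers other genera, establishes
Brill--Noether generality, lifts $X$ to the Witt ring, and specialises a divisor
from characteristic zero by means of the minimal model program in mixed
characteristic.
Once the bundle is known, \cite{KT26a} identifies the image of $X$ through
Mukai's analysis of the quadrics containing $\Gr(6,2)$ \cite{Muk93}.

Our argument takes place over $k$ and involves no birational modification of $X$.
Call a hyperplane section $\{x=0\}$ of $X\subset\P^9$ {\em special} if there is a
suitably non-degenerate $2\times4$ matrix of linear forms whose $2\times2$ minors
vanish on it (Definition \ref{d special}).
The steps are as follows.
\begin{enumerate}
\item[(a)] $X$ has a special hyperplane section.
\item[(b)] Such a section gives a rational map $X\dashrightarrow\Gr(6,2)$ defined
by linear forms.
\item[(c)] This map is an isomorphism onto a linear section.
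\end{enumerate}

(a) Take smooth linear sections $C\subset S\subset X$ of dimensions one and two.
The gonality of $C$ is at most $5$.
If it is at most $4$, a dimension count shows that $S$ is special, so we need not
exclude this case.
If it is $5$, a $g^1_5$ gives a $2\times4$ matrix of rank one on $C$.
The obstruction to extending this matrix, with rank one, to a hyperplane section
containing $C$ lies in a one-dimensional vector space.
It therefore vanishes for some member of the pencil of such sections.
That member may be singular, but we only need it to be integral.

\medskip

(b) If the matrix has rows $(a_i)$ and $(b_i)$, then the $2\times 2$ minors of
\[
\begin{pmatrix}
1&0&a_1/x&\cdots&a_4/x\\
0&1&b_1/x&\cdots&b_4/x
\end{pmatrix}
\]
become linear forms on $X$ after multiplication by $x$.

\medskip

(c) If the linear span of the image met $\Gr(6,2)$ non-transversally at every
point of the image, a $4\times4$ Pfaffian would produce a square root of $K_X$.
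So the intersection is transversal at some point, and a comparison of degrees
finishes the proof.

\begin{rem}
Several of the ideas come from earlier work.
\begin{enumerate}
\item Looking for a special member in the pencil of hyperplane sections through a
fixed curve is the strategy of \cite{BKM26a}, which is the closest predecessor of
(a). The one-dimensional space above is the space of extension classes studied by
Mukai \cite{Muk93} and Voisin \cite{Voi92}. Deformations of the matrix attached
to a pencil were used by Stevens \cite{Ste01} to study extensions of canonical
curves.
\item The case of small gonality is a variant of Lazarsfeld's argument
\cite{Laz86}; see also \cite{DM89}.
\item The matrix in (b) is the elementary transform of \cite{Gus92} and
\cite[Subsection 5.1]{KT26a}, written in coordinates.
\item The role of decomposable vectors in Section \ref{s linear section} goes back
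to Mukai \cite{Muk93}; see also \cite[Subsection 5.2]{KT26a}. The resulting bound
on tangent spaces and the final comparison of degrees appear in \cite{BKM26b} and
\cite{KT26b}.
\end{enumerate}
To our knowledge, the new points are the division into two cases that makes
Brill--Noether generality unnecessary, the direct lifting in Proposition
\ref{p gonality 5}, and the parity argument in Proposition \ref{p parity}.
\end{rem}

\section{Preliminaries}\label{s prelim}

\subsection{Notation}

\begin{enumerate}
\item The base field $k$ is algebraically closed, of arbitrary characteristic.
Varieties, and in particular curves, are integral. Points are closed points.
We often write line bundles additively.
\item For a vector space $V$, the varieties $\P(V)$ and $\Gr(V,2)$ parametrise
quotients of $V$ of dimension one and two, and $\Gr(6,2):=\Gr(k^6,2)$.
\item An element of $\wedge^2V$ is {\em decomposable} if it has the form
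$v\wedge v'$. If $\dim V=n\geq 2$, these elements form a closed cone of dimension
$2n-3$. Hence every subspace of $\wedge^2V$ of codimension at most $2n-4$ contains
a nonzero decomposable element.
\item For a prime Fano threefold $X$, we put $H:=-K_X$ and $R_m:=H^0(X,mH)$.
Since $H$ is the ample generator of $\Pic X$, {\em every} member of $|H|$ is an
integral scheme.
\end{enumerate}

\subsection{Fano threefolds and their curve sections}

\begin{thm}\label{t input}
If $X$ is a prime Fano threefold of genus $8$, then $H$ is very ample and
$H^1(X,\MO_X)=0$.
\end{thm}

\begin{proof}
In positive characteristic, see \cite[Theorem 1.1 and Theorem 2.4]{Tan23}; the
vanishing is taken there from \cite{Kaw21}.
In characteristic zero, see \cite{IP99}.
\end{proof}

\begin{lem}\label{l sections}
Let $X$ be a prime Fano threefold of genus $8$, and let $x,y\in R_1$ be such that
$C:=\{x=y=0\}$ is a smooth curve. Put $S:=\{x=0\}$.
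\begin{enumerate}
\item $H^1(S,\MO_S)=0$, $H|_C\sim K_C$, and $C$ has genus $8$.
\item The restriction maps $R_1\to H^0(S,H|_S)\to H^0(C,K_C)$ are surjective, and
their composition has kernel $kx\oplus ky$. The three spaces have dimensions
$10$, $9$ and $8$.
\item An element of $R_2$ that vanishes on $C$ belongs to $xR_1+yR_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The outer terms of the exact sequence
$H^1(X,\MO_X)\to H^1(S,\MO_S)\to H^2(X,K_X)$
vanish by Theorem \ref{t input} and Serre duality.
The rest of (1) is adjunction. Now (2) follows from
\[
0\to\MO_X\xrightarrow{x}\MO_X(H)\to\MO_S(H)\to0,\qquad
0\to\MO_S\xrightarrow{y}\MO_S(H)\to\MO_C(H)\to0.
\]
If $q\in R_2$ vanishes on $C$, then $q|_S$ is divisible by $y|_S$.
By (2), there is $v\in R_1$ such that $q-yv$ vanishes on $S$, and (3) follows.
\end{proof}

The {\em gonality} of a smooth projective curve is the least degree of a line
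bundle with two linearly independent sections.
The following case of the existence theorem for special divisors holds in every
characteristic.

\begin{thm}[\cite{KL72}]\label{t KL}
A smooth projective curve of genus $8$ has gonality at most $5$.
\end{thm}

\subsection{Grassmannian varieties}

\begin{nota}\label{n Gr}
Let $U$ be a vector space of dimension $6$ and let
$G:=\Gr(U,2)\subset\P(\wedge^2U)$.
This is a smooth variety of dimension $8$ and degree $14$
\cite[Example 14.7.11]{Ful98}.
In the universal sequence
\[
0\to\cK\to U\otimes\MO_G\to\cQ\to0,
\]
we have $\det\cQ=\MO_G(1)$ and $\det\cK\simeq\MO_G(-1)$.
We write $\cK_z\subset U$ for the four-dimensional fibre of $\cK$ at a point $z$.
For a subspace $\Lambda\subset\wedge^2U$, let $Y_\Lambda\subset G$ be the closed
subscheme defined by the linear forms in $\Lambda$.
\end{nota}

The bundle $\cF:=\Ker(\wedge^2U\otimes\MO_G\to\det\cQ)$ sits in an exact sequence
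\[
0\to\wedge^2\cK\to\cF\to\cK\otimes\cQ\to0.
\]
On $Y_\Lambda$, the elements of $\Lambda$ are sections of $\cF$.
This defines a homomorphism
\[
\delta\colon\Lambda\otimes\MO_{Y_\Lambda}\to(\cK\otimes\cQ)|_{Y_\Lambda},
\]
whose fibre $\delta_z$ at a point $z\in Y_\Lambda$ has kernel
$\Lambda\cap\wedge^2\cK_z$.

\begin{lem}\label{l Jacobian}
If $\delta_z$ is injective, then $Y_\Lambda$ is smooth of dimension
$8-\dim\Lambda$ at $z$.
\end{lem}

\begin{proof}
Choose a basis of $U$ whose last four vectors span $\cK_z$, and let $p_{ij}$ be the
Pl\"ucker coordinates.
On the chart $p_{12}=1$, the functions $p_{1j},p_{2j}$ $(3\leq j\leq6)$ are affine
coordinates centred at $z$, and the $p_{ij}$ with $3\leq i<j$ are quadratic forms
in them.
Thus $\delta_z$ sends an equation of $Y_\Lambda$ to its linear part at $z$, and the
Jacobian criterion applies.
\end{proof}

We also need B\'ezout's inequality, which makes no assumption on the dimension of
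the intersection.

\begin{thm}[{\cite[Example 8.4.2]{Ful98}}]\label{t Bezout}
Let $V$ and $V'$ be closed subvarieties of a projective space, and let
$Z_1,\dots,Z_r$ be the irreducible components of $V\cap V'$, with their reduced
structures. Then $\sum_i\deg Z_i\leq\deg V\cdot\deg V'$.
\end{thm}

\section{Existence of special hyperplane sections}\label{s special}

\begin{dfn}\label{d special}
Let $X$ be a prime Fano threefold of genus $8$ and let $0\neq x\in R_1$.
The hyperplane section $\{x=0\}$ is {\em special} if there are
$a_1,\dots,a_4,b_1,\dots,b_4\in R_1$ with the following properties.
\begin{enumerate}
\item[(S1)] $a_ib_j-a_jb_i\in xR_1$ for all $i,j$.
\item[(S2)] $\sum_ic_i(\xi a_i+\eta b_i)\notin kx$ for all
$(\xi,\eta)\in k^2\setminus\{0\}$ and $(c_i)\in k^4\setminus\{0\}$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{r S2}
Condition (S2) says that the matrix with rows $(a_i)$ and $(b_i)$ is $1$-generic
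modulo $x$, in the sense of \cite{Eis88}. We shall verify it as follows.
Let $T$ be a closed subvariety of $\{x=0\}$ with $H|_T\sim A+B$.
Suppose that $a_i|_T=s\beta_i$ and $b_i|_T=t\beta_i$, where $s,t\in H^0(T,A)$ are
linearly independent and so are $\beta_1,\dots,\beta_4\in H^0(T,B)$.
Then the element in (S2) restricts to $(\xi s+\eta t)\sum_ic_i\beta_i\neq0$, whereas
$x|_T=0$. So (S2) holds.
\end{rem}

\begin{nota}\label{n curve}
Let $X$ be a prime Fano threefold of genus $8$.
By Theorem \ref{t input} and Bertini's theorem, we may choose $x,y\in R_1$ such
that $S:=\{x=0\}$ is a smooth surface and $C:=\{x=y=0\}$ is a smooth curve.
Let $d$ be the gonality of $C$, so that $d\leq5$ by Theorem \ref{t KL}.
Fix a line bundle $A$ on $C$ of degree $d$ with $h^0(A)\geq2$, and put $B:=K_C-A$.
By the minimality of $d$, the bundle $A$ is globally generated and $h^0(A)=2$.
The Riemann--Roch theorem gives $h^0(B)=9-d$.
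\end{nota}

\subsection{Curve sections of gonality at most four}

\begin{prop}\label{p gonality 4}
In the setting of Notation \ref{n curve}, if $d\leq4$, then $S$ is special.
\end{prop}

\begin{proof}
Let $F$ be the kernel of the surjection $H^0(C,A)\otimes\MO_S\to A$.
It is a vector bundle of rank two on $S$ with $\det F\simeq\MO_S(-C)$ and
$H^0(S,F)=0$. Its dual $E$ fits into an exact sequence
\[
0\to\MO_S^{\oplus2}\to E\to\mathcal{E}xt^1_{\MO_S}(A,\MO_S)\simeq B\to0.
\]
As $H^1(S,\MO_S)=0$, we get $h^0(E)=11-d\geq7$, and $E$ is generated by its global
sections away from the finitely many base points of $|B|$.

The kernel of $\wedge^2H^0(E)\to H^0(\det E)=H^0(S,H|_S)$ has codimension at most
$9$, and $9\leq2h^0(E)-4$. So it contains a nonzero decomposable element
$\sigma\wedge\sigma'$.
Let $M\subset E$ be the saturation of the rank one subsheaf generated by $\sigma$
and $\sigma'$, and let $N$ be the double dual of $E/M$.
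Both are reflexive of rank one on a smooth surface, hence invertible, and
\[
M+N\sim H|_S,\qquad h^0(M)\geq2,\qquad h^0(M)+h^0(N)\geq h^0(E)\geq7.
\]
The line bundle $N$ is generated by its global sections outside a finite set.
It is not trivial, because $\operatorname{Hom}(E,\MO_S)=H^0(F)=0$.
Hence $h^0(N)\geq2$.

It follows that one of $M$ and $N$ has four linearly independent sections
$\beta_1,\dots,\beta_4$, and the other has two linearly independent sections $s,t$.
By Lemma \ref{l sections}(2), we can lift $s\beta_i$ and $t\beta_i$ to elements
$a_i$ and $b_i$ of $R_1$.
The minors $a_ib_j-a_jb_i$ vanish on $S$, which is (S1), and Remark \ref{r S2}
gives (S2).
\end{proof}

\subsection{Curve sections of gonality five}

\begin{nota}\label{n pentagonal}
In the setting of Notation \ref{n curve}, assume that $d=5$.
Then $\deg B=9$ and $h^0(B)=4$.
Choose bases $s,t$ of $H^0(A)$ and $\beta_1,\dots,\beta_4$ of $H^0(B)$.
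Let $W:=k^4$, with standard basis $w_1,\dots,w_4$, and put
\[
\beta:=\sum_i\beta_i\otimes w_i\in H^0(B)\otimes W.
\]
Exterior products of such vectors are formed by multiplying the coefficients.
For example, if $a,b\in R_1\otimes W$, then the coefficients of
$a\wedge b\in R_2\otimes\wedge^2W$ are the minors $a_ib_j-a_jb_i$.
\end{nota}

\begin{lem}\label{l B}
In the setting of Notation \ref{n pentagonal}, the line bundle $B$ is globally
generated, and the multiplication map $\Sym^2H^0(B)\to H^0(2B)$ has a
one-dimensional cokernel.
\end{lem}

\begin{proof}
If $P$ is a base point of $|B|$, then $h^0(A+P)=3$ by the Riemann--Roch theorem.
Since $d=5$, we have $h^0(A+P-D)\leq1$ for every effective divisor $D$ of degree
two. So $|A+P|$ embeds $C$ as a smooth plane sextic.
This is impossible, as such a curve has genus $10$.

We have $\dim\Sym^2H^0(B)=10$ and $h^0(2B)=11$, so it remains to show that the
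multiplication map is injective.
Suppose that $q\neq0$ lies in its kernel.
Every quadric in $\P^3$ contains a line, so we can write $q=l_1l_2-l_3l_4$ with
$l_i\in H^0(B)$ and with $l_1,l_3$ linearly independent.
Then $l_1l_2=l_3l_4$ on $C$.
If one of $l_2,l_4$ were zero, both would be, and $q=0$.
If $l_1/l_4=l_3/l_2$ were constant, we would again have $q=0$.
Thus $l_1/l_3$ and $l_1/l_4$ are non-constant rational functions on $C$, and each has
at least $d=5$ zeros, counted with multiplicity.

At any point of $C$, the vanishing orders $m_i$ of the $l_i$ satisfy
$m_1+m_2=m_3+m_4$. Hence
\[
\max\{m_1-m_3,0\}+\max\{m_1-m_4,0\}\leq m_1,
\]
since the left side equals $m_1-m_2$ when both of its terms are positive.
Summing over $C$ gives $10\leq\deg B=9$, a contradiction.
\end{proof}

\begin{lem}\label{l Koszul}
In the setting of Notation \ref{n pentagonal}, put
\[
Z:=\{\omega\in H^0(K_C)\otimes\wedge^2W\mid\beta\wedge\omega=0\},\qquad
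Z_0:=\{\beta\wedge(se+tf)\mid e,f\in W\}.
\]
Then $Z_0$ is a subspace of codimension one in $Z$.
\end{lem}

\begin{proof}
By Lemma \ref{l B}, $\beta$ vanishes nowhere. So the Koszul complex
\[
0\to\MO_C(A-B)\xrightarrow{\beta}\MO_C(A)\otimes W
\xrightarrow{\beta\wedge}\MO_C(K_C)\otimes\wedge^2W
\xrightarrow{\beta\wedge}\MO_C(K_C+B)\otimes\wedge^3W
\]
is exact. Therefore $Z$ is the space of global sections of the cokernel of
$\MO_C(A-B)\to\MO_C(A)\otimes W$, and $Z_0$ is the image of $H^0(A)\otimes W$.
This gives
\[
Z/Z_0\simeq\Ker\bigl(H^1(A-B)\xrightarrow{\beta}H^1(A)\otimes W\bigr).
\]
By Serre duality, this space is dual to the cokernel of
\[
H^0(B)^{\oplus4}\to H^0(2B),\qquad(\gamma_i)\mapsto\sum_i\beta_i\gamma_i,
\]
which has dimension one by Lemma \ref{l B}.
\end{proof}

\begin{prop}\label{p gonality 5}
In the setting of Notation \ref{n pentagonal}, some hyperplane section of $X$
containing $C$ is special.
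\end{prop}

\begin{proof}
We shall change the basis $x,y$ of $kx\oplus ky$. This is harmless, because the
smoothness of $\{x=0\}$ is not used in this proof.

By Lemma \ref{l sections}(2), there are $a,b\in R_1\otimes W$ with $a|_C=s\beta$ and
$b|_C=t\beta$. As $a\wedge b$ vanishes on $C$, Lemma \ref{l sections}(3) gives
\begin{equation}\label{e minors}
a\wedge b=xu+yv\qquad\text{with}\quad u,v\in R_1\otimes\wedge^2W.
\end{equation}

{\em Step 1: choice of the hyperplane section.}
Taking the exterior product of \eqref{e minors} with $a$, we get
\[
x\,(a\wedge u)+y\,(a\wedge v)=0.
\]
The surfaces $\{x=0\}$ and $\{y=0\}$ are integral and distinct, so $a\wedge v$
vanishes on the first and $a\wedge u$ on the second.
In particular both vanish on $C$.
Since $a|_C=s\beta$ and $s\neq0$, this means that $u|_C,v|_C\in Z$.

By Lemma \ref{l Koszul}, the classes of $u|_C$ and $v|_C$ in $Z/Z_0$ are linearly
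dependent. After exchanging $(x,u)$ and $(y,v)$ if necessary, we find $\mu\in k$
with $(v-\mu u)|_C\in Z_0$.
Replacing $x$ by $x+\mu y$ and $v$ by $v-\mu u$ changes neither $C$ nor
\eqref{e minors}. So we may assume that $v|_C\in Z_0$, that is,
\[
v|_C=(a\wedge e+b\wedge f)|_C\qquad\text{for some }e,f\in W.
\]

{\em Step 2: correction of the matrix.}
Put $a':=a+yf$ and $b':=b-ye$. These have the same restrictions to $C$ as $a$ and
$b$, and
\[
a'\wedge b'=xu+y\,(v-a\wedge e-b\wedge f)+y^2\,e\wedge f.
\]
The expression in parentheses vanishes on $C$, so its coefficients lie in
$kx\oplus ky$ by Lemma \ref{l sections}(2). Therefore
\begin{equation}\label{e second order}
a'\wedge b'=xu'+y^2c\qquad\text{with}\quad u'\in R_1\otimes\wedge^2W,\quad
c\in\wedge^2W.
\end{equation}

{\em Step 3: vanishing of $c$.}
Take the exterior product of \eqref{e second order} with $a'$.
We see that $y^2(a'\wedge c)$, and hence $a'\wedge c$, vanishes on the integral
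surface $\{x=0\}$. Restricting to $C$ and dividing by $s$, we obtain
\[
\sum_i\beta_i\otimes(w_i\wedge c)=0.
\]
The $\beta_i$ are linearly independent, so $w_i\wedge c=0$ for all $i$.
As $\dim W=4$, this forces $c=0$.

Thus $a'\wedge b'=xu'$, which is (S1) for the coefficients of $a'$ and $b'$.
Condition (S2) follows from Remark \ref{r S2} with $T=C$.
\end{proof}

\begin{thm}\label{t special}
Every prime Fano threefold of genus $8$ has a special hyperplane section.
\end{thm}

\begin{proof}
In Notation \ref{n curve} we have $d\leq 5$, so either Proposition
\ref{p gonality 4} or Proposition \ref{p gonality 5} applies.
\end{proof}

\begin{rem}
In positive characteristic, the Brill--Noether generality proved in
\cite[Theorem 1.3]{Tan26} shows that in fact $d=5$.
Proposition \ref{p gonality 4} is what allows us to do without that theorem.
\end{rem}

\section{Linear section theorem}\label{s linear section}

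Throughout this section, $G=\Gr(U,2)$ is as in Notation \ref{n Gr}, with $U=k^6$.

\subsection{Construction of the Pl\"ucker coordinates}

\begin{prop}\label{p lambda}
Let $X$ be a prime Fano threefold of genus $8$.
There is a linear map $\lambda\colon\wedge^2U\to R_1$ such that
\begin{enumerate}
\item the rational map $X\dashrightarrow\P(\wedge^2U)$ defined by $\lambda$ has image
in $G$, and
\item $\Ker\lambda$ contains no nonzero decomposable element.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{t special}, there are $x,a_i,b_i\in R_1$ as in Definition
\ref{d special}.
Let $\rho\colon U\to k(X)^{\oplus2}$ be the $k$-linear map that sends the standard
basis $\epsilon_1,\dots,\epsilon_6$ to the columns of
\[
\begin{pmatrix}
1&0&a_1/x&a_2/x&a_3/x&a_4/x\\
0&1&b_1/x&b_2/x&b_3/x&b_4/x
\end{pmatrix},
\]
and define
\[
\lambda(u\wedge u'):=x\cdot\det\bigl(\rho(u),\rho(u')\bigr).
\]
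Up to sign, the values of $\lambda$ on the standard basis of $\wedge^2U$ are $x$,
$a_i$, $b_i$ and $(a_ib_j-a_jb_i)/x$. They lie in $R_1$ by (S1).
They are proportional to the maximal minors of a $2\times6$ matrix of rank two, so
(1) holds.

To prove (2), we first check that
\begin{equation}\label{e two}
\dim\lambda(u\wedge U)\geq2\qquad\text{for every nonzero }
u=(\xi,\eta,c_1,\dots,c_4)\in U.
\end{equation}
If $(c_i)\neq0$, then
\[
\lambda(u\wedge\epsilon_2)=\xi x+\sum_ic_ia_i\qquad\text{and}\qquad
\lambda(\epsilon_1\wedge u)=\eta x+\sum_ic_ib_i
\]
are linearly independent by (S2).
If $(c_i)=0$, then the four elements
$\lambda(u\wedge\epsilon_{i+2})=\xi b_i-\eta a_i$ are linearly independent, again by
(S2). This proves \eqref{e two}, which implies in particular that $\rho$ is
injective.

Now suppose that $\lambda(u\wedge u')=0$ with $u\neq0$.
Then $\rho(u')=h\rho(u)$ for some $h\in k(X)$, and so
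\[
h\cdot\lambda(u\wedge U)=\lambda(u'\wedge U)\subset R_1.
\]
By \eqref{e two}, the polar divisor of $h$ is contained in two distinct members of
$|H|$. These are prime divisors, so $h$ has no poles and is constant.
As $\rho$ is injective, we get $u'=hu$ and $u\wedge u'=0$.
\end{proof}

\subsection{A parity criterion for transversality}

\begin{prop}\label{p parity}
Let $\Lambda\subset\wedge^2U$ be a subspace with no nonzero decomposable element.
Let $\varphi\colon T\to Y_\Lambda$ be a morphism from a variety, and assume that
$\varphi^*\MO_G(1)$ is not divisible by two in $\Pic T$.
Then $Y_\Lambda$ is smooth of dimension $8-\dim\Lambda$ at some point of
$\varphi(T)$.
\end{prop}

\begin{proof}
For a free module $V$ with basis $v_1,\dots,v_4$, consider the Pfaffian
\[
\Pf\colon\wedge^2V\to\det V,\qquad
\sum_{i<j}c_{ij}\,v_i\wedge v_j\mapsto
(c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23})\,v_1\wedge\cdots\wedge v_4.
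\]
In every characteristic, this quadratic map is independent of the basis, and over
$k$ its zeros are exactly the decomposable elements.
Hence, for each point $z\in Y_\Lambda$, the quadratic form $\Pf$ has no nontrivial
zero on $\Ker\delta_z=\Lambda\cap\wedge^2\cK_z$.
Since $k$ is algebraically closed, it follows that $\dim\Ker\delta_z\leq1$.

Suppose that the conclusion fails.
By Lemma \ref{l Jacobian}, we then have $\dim\Ker\delta_z=1$ for every
$z\in\varphi(T)$.
So $\varphi^*\delta$ has constant rank on the reduced scheme $T$, and its kernel $\cL$
is a line subbundle of $\Lambda\otimes\MO_T$ contained in $\varphi^*(\wedge^2\cK)$.
The restriction of $\Pf$ to $\cL$ is a homomorphism
\[
\cL^{\otimes2}\to\varphi^*\det\cK\simeq\varphi^*\MO_G(-1),
\]
which is nonzero on every fibre by the previous paragraph.
It is therefore an isomorphism, contrary to our assumption.
\end{proof}

\subsection{Proof of the main theorem}

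\begin{thm}\label{t main}
Let $X$ be a prime Fano threefold of genus $8$, and let $\lambda$ be as in
Proposition \ref{p lambda}.
Then $\lambda$ is surjective, and it defines an isomorphism of $X$ onto the
scheme-theoretic intersection $G\cap L$, where
$L:=\P(\Im\lambda)\subset\P(\wedge^2U)$ is a linear subspace of dimension $9$.
\end{thm}

\begin{proof}
Put $\Lambda:=\Ker\lambda$ and $Y:=Y_\Lambda=G\cap L$.
Since $\Lambda$ has no nonzero decomposable element, its codimension in
$\wedge^2U$ is at least $9$. As $\dim\wedge^2U=15$ and $\dim R_1=10$, we have
$\dim\Lambda\in\{5,6\}$.
Accordingly, the rational map $\varphi\colon X\dashrightarrow L$ defined by $\lambda$
is either the anticanonical embedding $X\subset\P^9$, or its composition with the
projection from a point of $\P^9$.

Let $X^\circ$ be the complement of the base locus of $\Im\lambda$.
Then $X\setminus X^\circ$ consists of at most one point, so
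$\Pic X^\circ=\Pic X=\Z H$.
By Proposition \ref{p lambda}(1), we have a morphism $\varphi\colon X^\circ\to Y$,
and $\varphi^*\MO_G(1)\simeq\MO_{X^\circ}(H)$.
Its image has dimension three.
Indeed, otherwise $X$ would be a cone with vertex at the centre of the projection,
whereas a smooth cone is a linear space and $\deg X=14$.

As $H$ is not divisible by two in $\Pic X^\circ$, Proposition \ref{p parity} gives a
point $z\in\varphi(X^\circ)$ at which $Y$ is smooth of dimension $8-\dim\Lambda$.
The closure of $\varphi(X^\circ)$ is a threefold in $Y$ passing through $z$, so
$\dim\Lambda=5$.
Hence $\lambda$ is surjective, $\dim L=9$, and $\varphi$ is the anticanonical
embedding. We identify $X$ with its image.

Since $Y$ has dimension three at $z$, the threefold $X$ is an irreducible component
of $Y$. We have
\[
\deg X=14=\deg G\cdot\deg L,
\]
so $Y$ has no other component, by Theorem \ref{t Bezout}.
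Thus $Y$ is irreducible of codimension five in the smooth variety $G$, where it is
defined by five equations. In particular it is Cohen--Macaulay.
Being smooth at $z$, it is generically reduced, and hence reduced.
We conclude that $Y=X$.
\end{proof}

\end{document}
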